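\documentclass[fleqn,12pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{theo}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{coro}{\bf Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Hex}{{\cal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ve}[1]{{\bf #1}}
\newcommand{\alt}{{\rm alt}}

\begin{document}

\title{Almost Sum--Distinct Sets and Siegel's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract.}
Let $a_1,\ldots,a_n$ be positive integers, and suppose that all but a
proportion $\eps$ of their $2^n$ subsums are distinct modulo $2^n$. Our main
result is that the least possible value of $\max a_i$ has the order
$$2^n\sqrt{\frac{\log(1/\eps)}{n}}\,,$$
uniformly for $2^{-n}\le\eps\le 1/4$. Consequently the exponent $1/2$ in the
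Erd\H{o}s--Moser bound is best possible as soon as a proportion
$\exp(-n^{o(1)})$ of exceptions is allowed.

The problem without exceptions is not settled here. We do find the exact limits
of two ways of attacking it: a natural class of lattice constructions for
Siegel's Lemma stops at $n^{1/3}$, and the Fourier method of Elkies stops at the
central binomial coefficient. The main tools are a coalescing map built from
binary digit sums and a form of the maximum overhang inequality.

\bigskip
\noindent {\bf Keywords:} sum--distinct sets, Siegel's Lemma, critical
determinant, binary digits, martingales

\bigskip
\noindent {\bf MS Classification:} 11B75, 11H06, 11P70

\section{Introduction}

Let $\ve a=(a_1,\ldots,a_n)$ be a vector of positive integers, let
$L(\ve x)=a_1x_1+\ldots+a_nx_n$, and write $\|\cdot\|$ for the maximum norm.
The $a_i$ form a {\em sum--distinct set} if $L$ is injective on $\{0,1\}^n$.
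The Erd\H{o}s--Moser problem \cite{EM} is to estimate $f(n)$, the least value
of $\|\ve a\|$ for such a set.

Erd\H{o}s and Moser showed that $f(n)\gg 2^n/\sqrt n$. The constant was raised
by Elkies \cite{El}, by Aliev \cite{Al} through Siegel's Lemma, and by Dubroff,
Fox and Xu \cite{DFX}, who proved $f(n)\ge\binom{n}{\lfloor n/2\rfloor}$.
Chakraborty \cite{Ch} has recently gained a further factor slightly larger than
$1$. On the other side, Erd\H{o}s's conjecture $f(n)\gg2^n$ was disproved in
2026 (see \cite{OAI}), and Alexeev \cite{Ale} then obtained a cube--root saving.
Thus
\begin{equation}
\frac{2^n}{n^{1/2}}\ll f(n)\ll\frac{2^n}{n^{1/3}}\,,\label{gap}
\end{equation}
and the main open question is the correct exponent.

In this paper we determine the exponent when very rare coincidences are
tolerated. Call $\ve x\in\{0,1\}^n$ {\em exceptional modulo $M$} if
$L(\ve x')\equiv L(\ve x)\pmod M$ for some other $\ve x'\in\{0,1\}^n$. Let
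$g(n,M,\eps)$ be the least $\|\ve a\|$ for which at most $\eps2^n$ vectors are
exceptional modulo $M$. Define $f(n,\eps)$ in the same way, with equality in
place of congruence. For $\eps<1/2$ the $a_i$ are automatically distinct.

The modular problem for $M$ close to $2^n$ was studied by Cambie, Gao, Kim and
Liu \cite{CGKL}. Without exceptions it is rigid: if the subsums are distinct
modulo $2^n$, then $\prod(1+e^{2\pi ia_j/2^n})=0$, and so
$g(n,2^n,0)=2^{n-1}$. Our main theorem describes, up to a constant factor, how
this rigidity disappears.

\begin{theo}\label{main}
Let $2^{-n}\le\eps\le1/4$ and $2^n\le M\le(1+\eps)2^n$. Then
\begin{equation}
\frac M7\sqrt{\frac{\log_2(1/\eps)}{n}}\ \le\ g(n,M,\eps)\ \le\
53\,M\sqrt{\frac{\log_2(1/\eps)}{n}}\,.\label{two}
\end{equation}
The upper bound holds for every $M\ge2^n$.
\end{theo}

The construction is explicit. It gives the following result in the integers.

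\begin{coro}\label{integers}
For $2^{-n}\le\eps\le1/4$,
$$\frac{2^{n-1}-1}{2\sqrt n}\ \le\ f(n,\eps)\ \le\
53\sqrt{\log_2(1/\eps)}\;\frac{2^n}{\sqrt n}\,.$$
In particular, $f(n,\eps)=2^nn^{-1/2+o(1)}$ whenever
$\exp(-n^{o(1)})\le\eps\le1/4$.
\end{coro}

\noindent{\bf Remark 1}
\begin{enumerate}
\item[(1)] A random choice of $\ve a$ gives $f(n,\eps)\ll2^n/(\eps\sqrt n)$,
which is better than (\ref{gap}) only for $\eps\gg n^{-1/6}$.
Corollary \ref{integers} is better than (\ref{gap}) as long as
$\log(1/\eps)=o(n^{1/3})$.
\item[(2)] A proof of $f(n)\gg2^nn^{-1/2+\eta}$, with $\eta>0$, would have to
distinguish between no exceptions and a proportion $\exp(-n^\eta)$ of them.
\item[(3)] Almost distinct modular subsums are the subject of preprints by
Johnson \cite{Jo}, one of which also involves binary carries. We know these
only by their titles and cannot compare the estimates.
\end{enumerate}

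It is natural to try to remove the exceptions. This leads to Siegel's Lemma.
Let $c_n$ be the least constant such that every non--zero integral form $L$ in
$n$ variables has an integral zero with
$0<\|\ve x\|^{n-1}\le c_n\|\ve a\|$. Aliev \cite{Al} sharpened the
Bombieri--Vaaler bound \cite{BV} to $c_n\le(1+o(1))\sqrt{\pi n/6}$. By a
theorem of Schinzel \cite{Sch}, $c_{d+1}\ge1/\det\Lambda$ for every lattice
$\Lambda\subset\R^d$, $d\ge2$, with no non--zero point in the interior of
$$\Hex^d=\{\ve y\in\R^d:\ \|\ve y\|\le1,\ |y_1+\ldots+y_d|\le1\}\,.$$

Behind Theorem \ref{main} is a sequence of roundings, in which a discrepancy
performs a random walk and is almost always absorbed. To obtain an exact
result, one would like a linear form that detects the surviving discrepancies.
We formalize this as follows.

A {\em rounding scheme} of length $n$ consists of real linear forms
$\ell_i(z_0,\ldots,z_{i-1})$ and weights $w_i\in[-1,1]$, $i=1,\ldots,n$. Put
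$x_i=z_i-\ell_i$. A {\em path} is a vector $\ve z\in\Z^{n+1}$ with $z_0\ge1$
and all $|x_i|<1$. Its {\em mass} is $\mu=z_0+\sum w_ix_i$. A {\em witness} is
a linear form $q(\ve z)$ with integer coefficients which is non--negative on
all paths and positive on all paths of positive mass. It can be written
uniquely as
$$q=\delta z_0+u_1x_1+\ldots+u_nx_n\,,$$
and we call $\delta$ its {\em mean}.

\begin{theo}\label{barrier}
In a rounding scheme of length $n$, every witness has mean
$$\delta\ge\frac1{2+(12n)^{1/3}}\,.$$
There is a scheme of length $n$, with all $w_i=1$, which has a witness of mean
$\delta\le5/\lfloor n^{1/3}\rfloor$. If all $w_i=1$, every witness gives
$c_{n+2}\ge1/\delta$.
\end{theo}

The growth rate $n^{1/3}$ is that of Alexeev \cite{Ale}, and we claim no
novelty for it. The new assertion is that no rounding scheme with a witness can
do better.

Finally, consider lower bounds. Let $P\ge0$ be a trigonometric polynomial in
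$n$ variables, of degree at most $1$ in each, with constant term $1$. For a
sum--distinct set, the mean of $P(a_1\theta,\ldots,a_n\theta)$ equals $1$.
Elkies \cite{El} took $P=\prod(1+\cos\theta_i)$ and kept only the contribution
of small $\theta$. When the $a_i$ are nearly equal, this bounds $\|\ve a\|$
from below by the mean of $P$ on the diagonal. One might hope to gain by a
better choice of $P$, for instance one that is not a sum of squares.

\begin{theo}\label{fourier}
Let $n$ be even. For every such $P$,
$$\frac1{2\pi}\int_0^{2\pi}P(\theta,\ldots,\theta)\,d\theta\le\binom n{n/2}\,,$$
and equality is attained.
\end{theo}

\noindent{\bf Remark 2}
We do not improve either exponent in (\ref{gap}). Theorems \ref{barrier} and
\ref{fourier} concern the two methods just described, and not arbitrary
lattices or arbitrary proofs.

\section{Binary digits and a coalescing map}

Fix $k\ge2$ and put $Q=2^k$, $m=Q-1$. For $W\in\Z$, let
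$\overline W\in\{0,\ldots,Q-1\}$ be its residue modulo $Q$, and let $s(W)$ be
the number of ones in the binary expansion of $\overline W$. Define
$F:\Z\to\Z$ by
\begin{equation}
F(W)=\lfloor W/Q\rfloor+\overline W-s(W)=W-s(W)-m\lfloor W/Q\rfloor\,.
\label{F}
\end{equation}
Note that $F(W+Q)=F(W)+1$. We shall show that the iterates of $F$ tend to merge
neighbouring integers.

If $0\le J<Q$ has binary digits $J_0,\ldots,J_{k-1}$, let $\alt(J)$ be the
number of $j\le k-2$ with $J_j\ne J_{j+1}$.

\begin{lemma}\label{step}
Let $1\le J\le m-1$, let $U$ be uniform on $\{0,\ldots,Q-1\}$, and put
$\Delta=s(U+J)-s(U)$.
\begin{enumerate}
\item[(i)] We have $0\le J-\Delta\le m$. The number $|F(U+J)-F(U)|$ is less
than $m$, and equals $J-\Delta$ or $m-(J-\Delta)$.
\item[(ii)] We have $\E\Delta=0$, $\E|\Delta|\ge1$ and
$\E\Delta^2\ge\alt(J)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\psi(W)=W-s(W)$. The increment $\psi(W+1)-\psi(W)$ equals $k+1$ if
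$\overline W=Q-1$. Otherwise it is the number of trailing ones of
$\overline W$. So the increments are non--negative, they are positive for odd
$W$, and any $Q$ consecutive ones add up to $Q$.

Consider the increments at $U,\ldots,U+Q-1$. The first $J$ add up to
$J-\Delta$. There are at least two others, and one of them is positive. Hence
$0\le J-\Delta\le m$. If $U+J\ge Q$, the increment $k+1$ is among the first
$J$, so $J-\Delta>0$, and $F(U+J)-F(U)=J-\Delta-m$ by (\ref{F}). If $U+J<Q$, it
is among the others, so $F(U+J)-F(U)=J-\Delta\le Q-k-1<m$.

(ii) Let $U_j$ be the digits of $U$, and let $\kappa_j$ be the carry into
position $j$ when $J$ is added to $U$. Let $\alpha_j\in\{0,1\}$ be the parity
of $J_j+\kappa_j$. Digit $j$ changes exactly when $\alpha_j=1$, so
$$\Delta=\sum_{j=0}^{k-1}\alpha_j(1-2U_j)\,.$$
Since $\alpha_j$ depends only on $U_0,\ldots,U_{j-1}$, the terms are martingale
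differences. Thus $\E\Delta=0$ and $\E\Delta^2=\sum\Prob(\alpha_j=1)$. If $v$
is the lowest position with $J_v=1$, then
$\E(\Delta\mid U_0,\ldots,U_v)=1-2U_v$, whence $\E|\Delta|\ge1$.

Suppose now that $J_j\ne J_{j+1}$. If $\alpha_j=0$, then $\kappa_{j+1}=J_j$ and
$\alpha_{j+1}=1$. If $\alpha_j=1$, then $\kappa_{j+1}=U_j$, and
$\alpha_{j+1}=1$ with conditional probability $1/2$. Therefore
$\Prob(\alpha_{j+1}=1)\ge1/2$, which proves the last inequality.
\end{proof}

\section{An application of optional stopping}

Fix an integer $\ell\ge1$ and put
\begin{equation}
T=\left\lceil\frac{14Q^2}{k-1}\right\rceil,\qquad R=\ell T+1\,,\qquad N=Q^R\,.
\label{param}
\end{equation}
For $y\in\Z$, let $u_r(y)$ be the residue modulo $Q$ of the iterate
$F^{r-1}(y)$, and let $\ve u(y)=(u_1(y),\ldots,u_R(y))$. Since
$F(W+Qj)=F(W)+j$, this vector depends only on $y$ modulo $N$. Iterating the
identity $W=\overline W-Q(\overline W-s(W))+QF(W)$ gives
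\begin{equation}
y=\sum_{r=1}^RQ^{r-1}u_r-\sum_{r=1}^RQ^r\bigl(u_r-s(u_r)\bigr)+NF^R(y)\,.
\label{expansion}
\end{equation}
So $\ve u(y)$ determines $y$ modulo $N$, and $y\mapsto\ve u(y)$ is a bijection
from $\Z/N\Z$ onto $\{0,\ldots,Q-1\}^R$.

\begin{lemma}\label{merge}
The difference $F^{R-1}(y+1)-F^{R-1}(y)$ depends only on $y$ modulo $N$. If $y$
is uniform modulo $N$, it is non--zero with probability at most $2^{1-\ell}/Q$.
\end{lemma}

\begin{proof}
Put $D_r=F^{r-1}(y+1)-F^{r-1}(y)$. Then $D_1=1$ and
$$D_{r+1}=F(u_r+D_r)-F(u_r)\,,$$
which proves the first assertion. The $u_r$ are independent and uniform. The
law of $|F(U+D)-F(U)|$ does not change when $D$ is replaced by $-D$. By Lemma
\ref{step}, $|D_r|$ is therefore a Markov chain on $\{0,\ldots,m-1\}$, absorbed
at $0$. Let $\tau$ be the number of steps before absorption.

The chain can move slowly only on the set
$${\cal B}=\{1\le j\le m-1:\ \alt(j)<(k-1)/4\}\,.$$
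For a uniform $k$--digit number, $\alt$ is binomial with parameters $k-1$ and
$1/2$. Hoeffding's inequality gives
$$|{\cal B}|\le Qe^{-(k-1)/8}\le\frac{3Q}{k-1}\,.$$
The digits of $m-j$ are complementary to those of $j$, so ${\cal B}$ is
invariant under $j\mapsto m-j$. For $0\le J\le m$ define
$$V(J)=\frac{8J(m-J)}{k-1}
+2\sum_{j\in{\cal B}}\left(\min\{J,j\}-\frac{Jj}m\right).$$
Each term is concave in $J$, and $V(J)=V(m-J)$. Each bracket lies between $0$
and $\min\{J,m-J\}$. Hence
\begin{equation}
0\le V(J)\le\frac{14Q}{k-1}\min\{J,m-J\}\,.\label{V}
\end{equation}

Suppose that the chain is at $J\ne0$. By Lemma \ref{step}(i) and the symmetry
of $V$, the next value of $V$ is $V(J-\Delta)$. Since $\E\Delta=0$, no term of
$V$ increases in expectation. If $J\notin{\cal B}$, the first term decreases in
expectation by $8\E\Delta^2/(k-1)\ge1$. If $J\in{\cal B}$, the term with $j=J$
decreases in expectation by $\E|\Delta|\ge1$. Optional stopping now gives
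$\E\tau\le V(J)$ for the chain started at $J$.

By (\ref{V}) and Markov's inequality, $\Prob(\tau>T)\le1/Q$ if the chain starts
at $1$, and $\Prob(\tau>T)\le1/2$ wherever it starts. Applying this to $\ell$
consecutive blocks of $T$ steps completes the proof.
\end{proof}

For $\ve u\in\{0,\ldots,Q-1\}^R$ put
$$B(\ve u)=N\sum_{r=1}^Rs(u_r)+\sum_{r=1}^RQ^{r-1}u_r
-\sum_{r=1}^{R-1}Q^r\bigl(u_r-s(u_r)\bigr)\,.$$
This is a linear form in the $Rk$ binary digits of $u_1,\ldots,u_R$. The
coefficient of digit $j$ of $u_r$, where $0\le j<k$, is
\begin{equation}
b_{r,j}=\begin{cases}N+2^jQ^{r-1}-(2^j-1)Q^r\,,&r<R\,,\\
N+2^jQ^{R-1}\,,&r=R\,.\end{cases}\label{b}
\end{equation}
In particular $N/2\le b_{r,j}\le3N/2$.

\begin{lemma}\label{separate}
All but a proportion at most $2^{2-\ell}$ of the vectors $\ve u$ have the
following property. If $D\in\Z$, $|D|<m$ and
$B(\ve u')\equiv B(\ve u)+D\pmod{mN}$, then $D=0$ and $\ve u'=\ve u$.
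\end{lemma}

\begin{proof}
Let $y\in\Z$ and $W=F^{R-1}(y)$. By (\ref{expansion}) and (\ref{F}),
$$B(\ve u(y))-y=N\left(\sum_{r=1}^Rs(u_r)-\lfloor W/Q\rfloor\right).$$
Again by (\ref{F}), $\sum_{r<R}s(u_r)\equiv y-W\pmod m$. Therefore
\begin{equation}
\frac{B(\ve u(y))-y}N\equiv y+\chi\bigl(F^{R-1}(y)\bigr)\pmod m\,,\label{top}
\end{equation}
where $\chi(W)=s(W)-W-\lfloor W/Q\rfloor$. We also see that
$\ve u\mapsto B(\ve u)\bmod N$ is the inverse of the bijection
$y\mapsto\ve u(y)$.

Choose $\ve u$ uniformly and put $y=B(\ve u)$, which is uniform modulo $N$.
Apply Lemma \ref{merge} to each of the $2m-2$ pairs of neighbouring integers in
$(y-m,y+m)$. With probability at least $1-2^{2-\ell}$, the map $F^{R-1}$ is
constant on the integers of this interval. Assume that it is.

If $B(\ve u')\equiv y+D\pmod{mN}$ and $|D|<m$, then $\ve u=\ve u(y)$ and
$\ve u'=\ve u(y+D)$. The left side of (\ref{top}) vanishes modulo $m$ both at
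$y$ and at $y+D$. Subtracting, we get $D\equiv0\pmod m$. Hence $D=0$ and
$\ve u'=\ve u$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $t=\log_2(1/\eps)$, so that $2\le t\le n$.

\medskip
\noindent{\em The upper bound.} Let $M\ge2^n$. If $n<2784\,t$, the numbers
$1,2,\ldots,2^{n-1}$ already satisfy (\ref{two}). Otherwise, let $Q=2^k$ be the
largest power of $2$ with $174\,tQ^2\le n$. Then
\begin{equation}
Q\ge4\,,\qquad \frac2Q<53\sqrt{t/n}\,.\label{Q}
\end{equation}
Take $\ell=\lceil t\rceil+3\le3t$ in (\ref{param}). We have
$$Rk\le\ell(28Q^2+k)+k\le29\,\ell Q^2\le n/2\,.$$
Put $K=n-Rk$ and $\lambda=M/(mN)$. Since $M\ge2^n=2^KN$, we have
$\lambda\ge2^K/m$. Let $\ve a$ consist of the $n$ numbers
$$1,2,\ldots,2^{K-1}\qquad\mbox{and}\qquad
\lfloor\lambda b_{r,j}\rfloor\,,\quad1\le r\le R\,,\ 0\le j<k\,.$$
By (\ref{b}) they are positive and at most $3M/(2m)\le2M/Q$. In view of
(\ref{Q}), it remains to count the exceptional vectors.

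Identify $\ve x\in\{0,1\}^n$ with a pair $(v,\ve u)$, where $0\le v<2^K$ has
the first $K$ coordinates as its binary digits. Then
$$L(\ve x)=v+\lambda B(\ve u)-\eta(\ve u)\,,\qquad0\le\eta(\ve u)<Rk\,.$$
Suppose that $\ve u$ has the property in Lemma \ref{separate} and that
$Rk\le v<2^K-Rk$. Let $\ve x'=(v',\ve u')$ satisfy $L(\ve x')-L(\ve x)=hM$ with
$h\in\Z$. Dividing by $\lambda$, we find that the integer
$D=B(\ve u')-B(\ve u)-hmN$ satisfies
$$\lambda D=v-v'+\eta(\ve u')-\eta(\ve u)\,.$$
The right side is less than $2^K$ in absolute value, so $|D|<m$. Hence $D=0$
and $\ve u'=\ve u$, and the last display gives $v'=v$. Thus $\ve x$ is not
exceptional.

The proportion of exceptional vectors is therefore at most
$$2^{2-\ell}+\frac{2Rk}{2^K}\le\frac\eps2+n2^{-n/2}\le\eps\,,$$
where the last step uses $n\ge2784\,t$ and $t\ge2$.

\medskip
\noindent{\em The lower bound.} Let $2^n\le M\le(1+\eps)2^n$, and suppose that
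at most $\eps2^n$ vectors are exceptional modulo $M$. We may assume that
$\|\ve a\|\le M/3$, since $t\le n$. Let $\rho(y)$ be the number of $\ve x$ with
$L(\ve x)\equiv y\pmod M$. Then
$$\sum_{y\bmod M}|\rho(y)-1|
=2\sum_{y\bmod M}\max\{\rho(y)-1,0\}+M-2^n\le3\eps2^n\,.$$
Consequently
$$\prod_{j=1}^n\cos\frac{\pi a_j}M
=2^{-n}\Bigl|\sum_{y\bmod M}(\rho(y)-1)e^{2\pi iy/M}\Bigr|\le3\eps\,.$$
Since $\cos\theta\ge2^{-\theta^2}$ for $0\le\theta\le\pi/3$, we obtain
$$\frac{\pi^2n\|\ve a\|^2}{M^2}\ge t-\log_23\ge0.207\,t\,.$$
This gives $\|\ve a\|\ge(M/7)\sqrt{t/n}$. \qed

\section{Proof of Corollary \ref{integers}}

The upper bound follows from $f(n,\eps)\le g(n,2^n,\eps)$. The lower bound is
the argument of Erd\H{o}s and Moser. For uniform $\ve x$, the variance of
$L(\ve x)$ is at most $n\|\ve a\|^2/4$. By Chebyshev's inequality, at least
three quarters of the subsums lie in an interval of length $2\sqrt n\|\ve a\|$.
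After the exceptional ones are removed, at least $2^{n-1}$ distinct integers
remain in that interval. \qed

\section{Proof of Theorem \ref{barrier}}

Start with the indicator function $G$ of $[0,1)$, defined on $[0,\infty)$. A
{\em move} replaces $G$, on an interval $[a,b)$ with $0\le a<b\le a+1$, by its
mean on that interval. After any number of moves, $G$ is a non--increasing step
function with values in $[0,1]$ and integral $1$.

The next lemma is a one--sided variant of the mass movement bound of Paterson,
Peres, Thorup, Winkler and Zwick \cite{PPTWZ}. The quantity $I$ in its proof is
a weighted counterpart of their spread.

\begin{lemma}\label{overhang}
After at most $n$ moves, $\int_0^1G\ge1/(2+(12n)^{1/3})$.
\end{lemma}

\begin{proof}
Let $Y\ge0$ be a random variable with $\Prob(Y>y)=G(y)$, so that $\E Y=1$. Put
$$m_2=\E Y^2=\int2yG\,,\qquad m_3=\E Y^3=\int3y^2G\,,\qquad
I=\int(1+y)^2G^2\,.$$
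Initially $m_2=m_3=1$ and $I=7/3$.

Consider a move on $[a,b)$, where $G$ has mean $\gamma$. Put $h=G-\gamma$ and
$H(y)=\int_a^yh$. Then $H\ge0$ on $[a,b]$ and $H(a)=H(b)=0$. Let
$$A=\int_a^bH=-\int_a^b\Bigl(y-\frac{a+b}2\Bigr)h\,.$$
By the Cauchy--Schwarz inequality, $\int_a^bh^2\ge12A^2$. Integration by parts
shows that $m_2$ increases by $2A$, that $m_3$ increases by
$6\int_a^byH\le6bA$, and that $I$ changes by
$$-\int_a^b(1+y)^2h^2+4\gamma\int_a^b(1+y)H\ \le\ -12b^2A^2+8A\,.$$
Here we used $1+a\ge b$, $\gamma\le1$ and $b\gamma\le\int_0^bG\le1$.

Now sum over the moves. Since $I\ge0$, the final values satisfy
$$12\sum b^2A^2\le\frac73+4(m_2-1)\le4m_2\,,$$
and therefore
$$m_2^2\le m_3\le1+6\sum bA\le1+\sqrt{12nm_2}\,.$$
As $m_2\ge1$, this gives $m_2^{3/2}\le1+\sqrt{12n}$, so
$m_2\le1+(12n)^{1/3}$. Finally,
$$\int_0^1G=\E\min\{Y,1\}\ge\E\frac Y{1+Y}\ge\frac{(\E Y)^2}{\E(Y+Y^2)}
=\frac1{1+m_2}\,.\qedhere$$
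\end{proof}

\noindent{\em The lower bound for $\delta$.} We use only the paths with
$z_0=1$, of which there are finitely many. For such a path put
$$\mu_i=1+\sum_{j\le i}w_jx_j\,,\qquad q_i=\delta+\sum_{j\le i}u_jx_j\,,$$
and let $S_i\subset\R^2$ be the set of all the points $(\mu_i,q_i)$. Every
partial sequence of roundings extends to a path. If $\ell_i$ is an integer,
then $x_i=0$. Otherwise both roundings of $\ell_i$ are available, and they give
$x_i=\xi$ and $x_i=\xi-1$ for some $0<\xi<1$. So each point of $S_{i-1}$ either
belongs to $S_i$, or lies on a segment whose endpoints belong to $S_i$ and
differ by $(w_i,u_i)$. In particular, $q_i\ge0$ for all $i$.

We construct functions $G_n,\ldots,G_0$, each obtained from the one before by
at most one move, such that the concave functions $\Phi_i(y)=\int_0^yG_i$
satisfy
\begin{equation}
q\ge\Phi_i(\mu)\qquad\mbox{for all }(\mu,q)\in S_i\mbox{ with }\mu\ge0\,.
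\label{above}
\end{equation}
For $i=n$ take the indicator of $[0,1)$. Then $\Phi_n(y)=\min\{y,1\}$, and
(\ref{above}) follows from the definition of a witness.

Suppose that $G_i$ is given. Call $(\mu,q)\in S_{i-1}$ {\em low} if $\mu\ge0$
and $q<\Phi_i(\mu)$. If there are no low points, put $G_{i-1}=G_i$. A low point
is not in $S_i$, so it lies on a segment as above. This segment is not
vertical, since otherwise its lower endpoint would violate (\ref{above}). Thus
$w_i\ne0$, and the segment lies on a line $y\mapsto\sigma y+\beta$ with
$\sigma=u_i/w_i$.

The concave function $\Phi_i(y)-\sigma y-\beta$ is positive at $\mu$. By
(\ref{above}), it is non--positive at each endpoint of the segment that has a
non--negative abscissa. If the left endpoint has a negative abscissa, the
function is non--positive at $0$, because the segment lies in the upper
half--plane. Hence the function is positive precisely on an interval $(a,b)$
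with $a\ge0$ and $b-a\le|w_i|\le1$, and it vanishes at $a$ and $b$.

Choose the low point with the least $\beta$, and make the move on its interval.
This replaces $\Phi_i$ by
$\Phi_{i-1}(y)=\min\{\Phi_i(y),\sigma y+\beta\}$. The slope $\sigma$ is the
same for all low points, so all of them lie on or above the chosen line. This
proves (\ref{above}) for $i-1$.

Since $S_0=\{(1,\delta)\}$, we get $\delta\ge\Phi_0(1)$, and Lemma
\ref{overhang} applies.

\medskip
\noindent{\em The example.} Let $h=\lfloor n^{1/3}\rfloor$. If $h=1$, take all
$\ell_i=0$ and $q=z_0$. Otherwise, place $z_0$ tokens at the point $1$ of the
grid $\{0,\frac12,1,\ldots,h\}$ and play $h^2$ rounds. In each round, the $\nu$
tokens at an interior point are split: $z_i$ of them move up by $1/2$ and
$\nu-z_i$ move down by $1/2$, where $z_i$ is a new variable and $\ell_i=\nu/2$.
Tokens at $0$ and $h$ stay where they are. By parity, at most $h$ interior
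points have to be treated in each round, so at most $h^3$ variables are used.
For the remaining ones put $\ell_i=0$.

All the token counts are linear forms with integer coefficients, and they are
non--negative on paths. A split changes the sum of the positions by
$z_i-\nu/2=x_i$. With all $w_i=1$, the final sum of the positions is therefore
the mass, and the number $q$ of tokens not at $0$ is a witness.

Its mean is its value for $z_0=1$ and all $x_i=0$. This is the probability that
the symmetric walk from $1$ with steps $\pm1/2$, stopped at $0$ and $h$, is not
at $0$ after $h^2$ steps. The walk ends at $h$ with probability $1/h$, and its
expected duration is $4(h-1)$. Hence $\delta\le1/h+4(h-1)/h^2<5/h$.

\medskip
\noindent{\em The lattice.} Let all $w_i=1$. As $\ve z$ runs over $\Z^{n+1}$,
the points $(x_1,\ldots,x_n,q)$ form a lattice of determinant $\delta$. Suppose
that one of them lies in the interior of $\Hex^{n+1}$. We may assume that
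$z_0\ge0$. As $q$ is an integer, $q=0$. If $z_0\ge1$, then $\ve z$ is a path of
non--positive mass, so $\sum x_i\le-1$, which is impossible. Thus $z_0=0$, and
the inequalities $|x_i|<1$ give $z_1=\ldots=z_n=0$ in turn. Schinzel's theorem
yields $c_{n+2}\ge1/\delta$. \qed

\section{Proof of Theorem \ref{fourier}}

Let $e_k$ be the $k$--th elementary symmetric function of
$\zeta_j=e^{i\theta_j}$, $j=1,\ldots,n$. Equality holds for
$P=|e_{n/2}|^2/\binom n{n/2}$.

For the inequality, average $P$ over all permutations and all simultaneous
translations of the variables. This changes neither its constant term nor its
mean on the diagonal. Now $P$ is a real linear combination of
$p_0,\ldots,p_{n/2}$, where $p_j$ is the sum of the monomials with $j$
exponents equal to $1$, another $j$ equal to $-1$, and the rest zero. For
$k\le n/2$ we have $|e_k|^2=\sum_{j\le k}\binom{n-2j}{k-j}p_j$. This system is
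triangular, so $P=\sum_{k\le n/2}\beta_k|e_k|^2$ with real $\beta_k$. The
constant term is $\sum\beta_k\binom nk=1$, and the value on the diagonal is
$\sum\beta_k\binom nk^2$.

The trigonometric polynomial
$(2\cos(\theta/2))^n=\sum_k\binom nke^{i(k-n/2)\theta}$ has degree $n/2$, and
it has $n$ real zeros in a period, counted with multiplicity. By Rolle's
theorem, so has each of its derivatives. Hence, for each $j\ge0$, the
polynomial $\sum_k\binom nk(k-n/2)^jX^k$ is a non--zero multiple of
$\prod_r(1+\zeta_rX)$ with all $|\zeta_r|=1$. Evaluating $P$ at this point
gives
\begin{equation}
\sum_k\beta_k\binom nk^2(k-n/2)^{2j}\ge0\,.\label{moments}
\end{equation}
On the other hand, by the beta integral and the symmetry $y\mapsto1-y$,
$$\binom nk^{-1}=(n+1)\int_0^1(y(1-y))^{n/2}
\cosh\Bigl((k-n/2)\log\frac y{1-y}\Bigr)dy\,.$$
Expanding the hyperbolic cosine, we obtain
$\binom nk^{-1}=\sum_{j\ge0}d_j(k-n/2)^{2j}$ with all $d_j\ge0$ and
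$d_0=\binom n{n/2}^{-1}$. Multiply (\ref{moments}) by $d_j$ and sum over
$j\ge1$. The result is
$$1=\sum_k\beta_k\binom nk\ \ge\ \binom n{n/2}^{-1}\sum_k\beta_k\binom nk^2,$$
as required. \qed

\begin{thebibliography}{99}

\bibitem{Ale}
B. Alexeev, Reflected Layers and a Cube--Root Saving for Distinct Subset Sums,
mathematical exposition, 2026; result as quoted in \cite{Ch}.

\bibitem{Al}
I. Aliev, Siegel's Lemma and Sum--Distinct Sets, Discrete Comput. Geom. 39
(2008) 59--66.

\bibitem{BV}
E. Bombieri and J. Vaaler, On Siegel's Lemma, Invent. Math. 73 (1983) 11--32.

\bibitem{CGKL}
S. Cambie, J. Gao, Y. Kim and H. Liu, The Erd\H{o}s Distinct Subset Sums
Problem in a Modular Setting, Acta Arith. 217 (2025) 295--307.

\bibitem{Ch}
S. Chakraborty, Breaking the Gaussian Barrier for Subset Sums,
arXiv:2612.41269.

\bibitem{DFX}
Q. Dubroff, J. Fox and M. W. Xu, A Note on the Erd\H{o}s Distinct Subset Sums
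Problem, SIAM J. Discrete Math. 35 (2021) 322--324.

\bibitem{El}
N. D. Elkies, An Improved Lower Bound on the Greatest Element of a
Sum--Distinct Set of Fixed Order, J. Combin. Theory Ser. A 41 (1986) 89--94.

\bibitem{EM}
P. Erd\H{o}s, Problems and Results in Additive Number Theory, Colloque sur la
Th\'eorie des Nombres, Bruxelles, 1955, 127--137.

\bibitem{Jo}
Johnson, How Small Can the Largest Coin Be When Almost All Modular Subset Sums
Are Distinct?; Sharp Decay of a Binary Carry and Smaller Coins for
Almost--Distinct Modular Subset Sums; and related preprints, 2026, as listed in
arXiv:2612.47194.

\bibitem{OAI}
OpenAI, An Explanation of the Proof of Erd\H{o}s Problem 1, mathematical
exposition, 2026, https://www.erdosproblems.com/static/1-proof.pdf.

\bibitem{PPTWZ}
M. Paterson, Y. Peres, M. Thorup, P. Winkler and U. Zwick, Maximum Overhang,
Amer. Math. Monthly 116 (2009) 763--787.

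\bibitem{Sch}
A. Schinzel, A Property of Polynomials with an Application to Siegel's Lemma,
Monatsh. Math. 137 (2002) 239--251.

\end{thebibliography}
\end{document}
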